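\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{How Far the Supermarket Model Is from the Best Affinity Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest-queue load balancing when each job can only join one of at most $d$ servers. Cardinaels, Borst and van Leeuwaarden conjectured that uniformly random selections, which give the supermarket model, form the best case. We disprove this. At loads $\lam$ close to one, the smallest mean queue length over all structures is $\log_d(1/(1-\lam))$, up to an error that vanishes as $d$ grows. The supermarket model essentially rounds this number up, and the largest possible saving tends to exactly one job per server. Already for $d=2$ there is a weighted graph on which jobs are less likely to wait than in the supermarket model. We also prove two versions of the conjecture for every $d$, load and system size. The many-server supermarket distribution is a stochastic lower bound for all transitive structures. After a shift by a universal constant, it is a lower bound in the sense of majorization for all structures.\\

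\noindent\textbf{Keywords} load balancing, supermarket model, stochastic dominance, association, heavy traffic, network topology\\
\textbf{MSC2010} 60K25, 60K35, 68M20, 90B22
\end{abstract}

\section{Introduction}

In this paper we ask which compatibility relations between jobs and servers give the shortest queues, when no job may choose among more than $d$ servers. The benchmark is the \emph{supermarket model}, or JSQ($d$) policy, where a job joins the shortest of $d$ uniformly sampled queues. Vvedenskaya \emph{et al.}~\cite{VDK} and Mitzenmacher~\cite{M} showed that at load $\lam<1$, the stationary fraction of servers with at least $k$ jobs tends to
\begin{equation}\label{eq:star}
q_k^*=\lam^{(d^k-1)/(d-1)}
\end{equation}
as the number of servers grows.

Data locality and geography often rule out uniform sampling, and it has long been believed that this can only hurt. Turner~\cite{T} and Gast~\cite{G} found by simulation and approximation that a ring performs worse than JSQ($2$). Cardinaels, Borst and van Leeuwaarden~\cite{CBL} introduced a model with arbitrary server selections and proved stochastic upper bounds for it. In their concluding section they conjectured that uniform selections are the best case among those of size at most $d$, so that JSQ($d$) would give stochastic lower bounds in some suitable sense. They later proved comparisons of this kind for redundancy scheduling, with four servers or in light traffic, and noted that no rigorous comparison was available for shortest-queue policies~\cite{CBL2}.

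Most work on constrained systems gives conditions under which a network asymptotically matches a fully flexible one~\cite{BMW,MBL,RM}. In the other direction, Goldsztajn and Ferragut~\cite{GF} proved geometric lower bounds on the queue length distribution. These depend on the smallest arrival rate of a job type, and do not give a comparison with~\eqref{eq:star} that is uniform over networks. Mitzenmacher and V\"ocking~\cite{MV} showed that an asymmetric tie-breaking rule improves on~\eqref{eq:star}. We always break ties uniformly, so that any gain is due to the network alone.

Our main result is that the conjecture is false, even for the mean response time. Put $h=\log_d(1/(1-\lam))$. For large $d$ and heavy traffic, we show that the optimal mean queue length over all structures is $h+o(1)$. In the supermarket model most queues have length $\lceil h\rceil$ unless $h$ is close to an integer, as observed by Brightwell and Luczak~\cite{BL}. A well-designed network thus saves up to one job per server, and asymptotically no network saves more. The construction uses a vanishing fraction of the servers, arranged in cliques, to move load from short queues to \emph{longer} ones. A second construction shows that stochastic dominance already fails for $d=2$.

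We also establish what remains true. Stationary queue lengths are always positively associated. It follows that~\eqref{eq:star} is a lower bound on every transitive network, which confirms the observations of Turner and Gast for all large rings. On arbitrary networks,~\eqref{eq:star} is a lower bound for the expected tail sums used in~\cite{CBL}, after a shift that does not depend on the network, the load or $d$.

Section~\ref{sec:model} introduces the model. The lower bounds are stated in Section~\ref{sec:dom}, and the structures that outperform the supermarket model are presented in Section~\ref{sec:opt}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists the questions that remain open.

\section{Model description}\label{sec:model}

There are $N$ servers, each with its own queue, and service times are independent and exponential with mean one. Fix an integer $d\ge2$. A \emph{structure} assigns a rate $\lam_S\ge0$ to each nonempty set $S$ of at most $d$ servers, with $\sum_S\lam_S=\lam N$ and $0<\lam<1$. Jobs with selection $S$ arrive according to a Poisson process of rate $\lam_S$. They join a shortest queue in $S$, with ties broken uniformly at random. This is the model of~\cite{CBL} without overflow to secondary servers. Equal rates on all sets of size $d$ give the \emph{combinatorial model}, which is JSQ($d$) with $N$ servers.

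We only consider \emph{stable} structures, for which the queue length process started from the empty state is positive recurrent. Let $(X_u)_u$ have its stationary distribution, and define
\[
q_k=\frac1N\sum_u\PP(X_u\ge k),\qquad L_k=\sum_{i\ge k}q_i,\qquad L_k^*=\sum_{i\ge k}q_i^*.
\]
Thus $L_1$ is the mean queue length and $L_1/\lam$ is the mean response time. By~\eqref{eq:flow} below, $q_1=\lam$, and $q_2/\lam$ is the probability that a job has to wait. Throughout we write
\[
\eps=1-\lam,\qquad h=\log_d(1/\eps),\qquad D_u=\sum_{S\ni u}\lam_S .
\]
We call $D_u$ the \emph{degree} of server $u$. The average degree is at most $d\lam$, with equality if all selections have size $d$.

A structure is \emph{transitive} if the permutations of the servers that preserve the rates act transitively. It is \emph{balanced} if each rate $\lam_S$ can be split among the servers of $S$ so that every server receives $\lam$ in total.

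\section{Stochastic lower bounds}\label{sec:dom}

\subsection{Transitive structures}

Let $\kappa_{uv}=\sum_{S\supseteq\{u,v\}}\lam_S$ be the rate at which $u$ and $v$ are selected together, and put
\[
\kappa=\frac1{\lam N}\sum_{|S|\ge2}\lam_S\max_{u,v\in S,\ u\ne v}\kappa_{uv}.
\]

\begin{theorem}\label{th:trans}\emph{(Transitive structures).}
For every transitive structure and every $k\ge2$,
\[
q_k\ \ge\ q_k^*\Big(1+\frac{\kappa\eps^2}{d^3}\Big)^{d^{k-2}}\ \ge\ q_k^*.
\]
\end{theorem}

For the combinatorial model, $\kappa$ is of order $1/N$, in line with a bound on $q_2$ by Luczak and McDiarmid~\cite[Lemma~3.2]{LM}. In particular, a structure that improves on~\eqref{eq:star} improves on JSQ($d$) with \emph{any} number of servers. For the ring, $\kappa=\lam$ does not depend on $N$.

\begin{corollary}\label{cor:graph}\emph{(Regular graphs).}
Fix $\lam$ and $r\ge2$. On an $r$-regular graph, give equal rates to the edges $(d=2)$ or to the closed neighborhoods $(d=r+1)$.
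\begin{itemize}
\item[(a)] For all large $N$, every vertex-transitive graph has a strictly larger mean queue length than the combinatorial model with $N$ servers.
\item[(b)] If a sequence of graphs has $o(N)$ cycles of each fixed length, as random regular graphs do, then $\liminf_N q_k\ge q_k^*$ for all $k$.
\end{itemize}
\end{corollary}

\subsection{General structures}

\begin{theorem}\label{th:gen}\emph{(General structures).}
There are constants $c_d\le5$, with $c_d=O(1/\log d)$, such that every structure satisfies
\begin{itemize}
\item[(a)] $L_1\ge h-c_d$;
\item[(b)] $q_{k+1}\ge q_{k+1}^*(1+\lam)^{-(d+\dots+d^k)}$ for all $k\ge1$;
\item[(c)] $L_k\ge L_{k+10}^*$ for all $k\ge1$.
\end{itemize}
\end{theorem}

Part (b) is asymptotically exact in light traffic. Part (c) says that the queue length of a random server, increased by ten, dominates the supermarket queue length in the increasing convex order. We have not optimized this constant. The proofs are given in Subsections~\ref{ss:trans} and~\ref{ss:gen}.

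\begin{remark}
The proof of (a) only uses that server $u$ receives jobs at rate at most $D_u$. It therefore applies to any stationary non-anticipating policy that keeps each job within its selection.
\end{remark}

\section{Structures that outperform the supermarket model}\label{sec:opt}

\subsection{Large selections}

Our main result shows that Theorem~\ref{th:gen}(a) is asymptotically attained.

\begin{theorem}\label{th:opt}\emph{(Optimal structures).}
Let $\delta>0$ and let $j\ge0$ be an integer. For every sufficiently large $d$ there is a $\lam_0<1$ such that, for each $\lam\in(\lam_0,1)$, some balanced structure with selections of size $d$ satisfies
\[
L_1\le h+\delta\qquad\text{and}\qquad q_{\lfloor h\rfloor-j+1}\le\delta .
\]
\end{theorem}

For comparison, $q^*_{\lfloor h\rfloor}\ge1-2/d$. So nearly all queues can be made $j$ jobs shorter than in the supermarket model, while the mean is nearly optimal.

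\begin{corollary}\label{cor:one}\emph{(One job per server).}
Let $L_1^{\mathrm{opt}}$ be the infimum of $L_1$ over all $N$ and all structures, for given $d$ and $\lam$. Then
\[
\lim_{d\to\infty}\ \limsup_{\lam\uparrow1}\ \big|L_1^{\mathrm{opt}}-h\big|=0
\qquad\text{and}\qquad
\lim_{d\to\infty}\ \sup_{0<\lam<1}\ \big(L_1^*-L_1^{\mathrm{opt}}\big)=1 .
\]
\end{corollary}

The structure consists of a small pool $B$ of $\mu N$ servers, $\nu N$ cliques of $d$ servers each, and a main pool $A$ of $m_AN$ servers, where $m_A=1-\mu-d\nu$. Put $\gamma=d^{1/4}$ and $\phi=d^{-1/4}$. There are five arrival streams, in which all random choices are uniform.
\begin{itemize}
\item[(i)] At rate $\lam_A$ per server of $A$, select $d$ servers of $A$.
\item[(ii)] At rate $\lam_B$ per server of $B$, select $d$ servers of $B$.
\item[(iii)] At rate $\lam_C$ per clique, select this clique.
\item[(iv)] \emph{Intake.} At rate $\gamma/d$ per clique server, select it together with $d-1$ servers of $A$.
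\item[(v)] \emph{Outlet.} At a rate $r$ of order $\phi$ per clique, select $d-1$ of its servers and one server of $B$.
\end{itemize}

The idea is as follows. In a pool with degree $D$ and idle probability $\eps$, the queue length is about $\log(1/\eps)/\log D$, rounded up. Moving an amount of degree of order $1/h$ from $B$ to $A$ brings $A$ just below an integer, where rounding costs nothing. The average of the unrounded values hardly changes, and rounding in the small pool $B$ is harmless. However, the extra degree of $A$ is only sustainable if its surplus traffic ends up in $B$, where the queues are longer.

The cliques make this possible. The queues of a clique move together, slowly, over a range of order $1/\phi$. They lie below $A$ for a fraction of the time of order $d^{-1/2}$, so they take far more than their share $1/d$ of the intake. Yet they are often above $B$, and then pass this load on through the outlet. The proof is given in Subsection~\ref{ss:opt}.

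\subsection{Selections of size two}

\begin{theorem}\label{th:two}\emph{(Two choices).}
Let $d=2$ and let $j\ge0$ be an integer. For every $\lam$ sufficiently close to one, there is a balanced structure with $q_2<q_2^*$ and with $q_k<q_{k+j}^*$ for some $k$.
\end{theorem}

Jobs in this structure wait with probability less than $\lam^2$. Moreover, no constant shift turns the majorization in Theorem~\ref{th:gen}(c) into ordinary stochastic dominance. Half of the servers form a pool, and the others form pairs of slightly higher degree. The pairs are tuned so that emptying both servers has the same exponential cost as emptying one. A related competition between joint and single excursions governs overflow in the work of Foley and McDonald~\cite{FM}. The tuning concentrates idleness on the servers of higher degree, where jobs find it more easily. See Subsection~\ref{ss:two} for the proof.

\section{Proofs}\label{sec:proofs}

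\subsection{Flow balance, association and many-server limits}

Write $\LL$ for the generator of the chain under discussion, and put $G_k(S)=\PP(\min_{u\in S}X_u\ge k)$. Up- and downcrossings of a level occur at equal rates, so
\begin{equation}\label{eq:cut}
\PP(X_u=k+1)=\sum_{S\ni u}\lam_S\,\PP(X_u=k,\text{ and a job with selection $S$ would join }u).
\end{equation}
Summing over all servers and all levels from $k$ on gives
\begin{equation}\label{eq:flow}
q_{k+1}=\frac1N\sum_S\lam_SG_k(S),\qquad k\ge0 .
\end{equation}

The process is monotone (compare~\cite{RM}). Run two copies with the same arrivals and potential departures, and break ties by the same random order. Suppose that their states satisfy $x\le y$, and that a job joins $u$ in the first copy, with $x_u=y_u$. Then $u$ has a shortest queue of the selection in $y$, and every server tied with $u$ in $y$ is tied with it in $x$. So the job also joins $u$ in the second copy, and the order is preserved.

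The next lemma is an instance of Harris's correlation inequality~\cite{H}.

\begin{lemma}\label{lem:assoc}\emph{(Association).}
In stationarity, $\Cov(f,g)\ge0$ for all bounded increasing functions $f,g$ of the state. Hence $G_k(S)\ge\prod_{u\in S}\PP(X_u\ge k)$.
\end{lemma}

\noindent\emph{Proof.} Let $P_t$ be the semigroup, $c(x,y)$ the jump rates, and $\Gamma(f,g)(x)=\sum_yc(x,y)(f(y)-f(x))(g(y)-g(x))$. Each jump changes one coordinate, so $\Gamma(f,g)\ge0$ for increasing $f,g$. By monotonicity,
\[
P_t(fg)-P_tf\,P_tg=\int_0^tP_s\Gamma(P_{t-s}f,P_{t-s}g)\,ds\ge0 .
\]
Now let $t\to\infty$. \hfill$\square$\medskip

We also need convergence to stationarity uniformly in $N$. Rutten and Mukherjee~\cite{RM} proved a bound of this type, and we include a short proof of the version that we use.

\begin{lemma}\label{lem:bal}\emph{(Balanced structures).}
A balanced structure is stable, and $L_k\le\lam^k/\eps$ for $k\ge1$. Couple the stationary process $X(t)$ as above with the process $X^0(t)$ that starts empty. Then
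\[
\frac1N\sum_u\PP\big(X_u(t)\wedge k\ne X_u^0(t)\wedge k\big)\le\frac Ct,
\]
where $C$ depends only on $k$, $\lam$ and an upper bound $\bar D$ on the degrees.
\end{lemma}

\noindent\emph{Proof.} Balance gives $\sum_S\lam_S\min_{u\in S}f(x_u)\le\lam\sum_uf(x_u)$ for every $f$. Hence $\LL\sum_ux_u^2\le2N-2\eps\sum_ux_u$, which proves stability and $L_1<\infty$. With~\eqref{eq:flow}, the same inequality gives $L_1\le\lam(L_1+1)$ and $L_{k+1}\le\lam L_k$.

Let $q_k^0(t)$ be the analogue of $q_k$ for $X^0(t)$, and put $\delta_k(t)=q_k-q_k^0(t)$. This function is nonnegative and nonincreasing, and $\delta_0=0$. Comparing the forward equation with~\eqref{eq:flow} gives
\[
\delta_{k+1}(t)\le\bar D\,\delta_k(t)+\frac{d}{dt}\sum_{i>k}q_i^0(t).
\]
Thus $\int_0^\infty\delta_{k+1}\le\bar D\int_0^\infty\delta_k+1/\eps$. Since $t\delta_k(t)\le\int_0^\infty\delta_k$, the claim follows. \hfill$\square$\medskip

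Both of our constructions are \emph{block sequences}, in the following sense. The servers are divided into units of finitely many kinds. Each kind has a fixed size and contains a fixed positive fraction of the servers. There are finitely many arrival streams, whose rates divided by $N$ converge. A stream picks distinct units of prescribed kinds uniformly at random, and selects prescribed servers in them.

\begin{lemma}\label{lem:limit}\emph{(Many-server limits).}
Every balanced block sequence with fixed load has a subsequence along which the stationary law of each kind of unit converges, together with its moments. Any fixed number of distinct units are asymptotically independent.
\end{lemma}

\noindent\emph{Proof.} The first claim follows from the geometric tails in Lemma~\ref{lem:bal}. By that lemma, it suffices to prove the second claim for $X^0(t)$ with $t$ fixed. We use the usual backward exploration~\cite{GM}. Start from a unit at time $t$ and go back in time. Whenever an arrival involves a unit found so far, add all units of that arrival. The events at these units determine the state of the first one. Their number is dominated by a branching process that does not depend on $N$, and each added unit is uniform within its kind, up to $O(1/N)$ in total variation. So explorations from distinct units can be coupled with independent copies, with failure probability $o(1)$. \hfill$\square$\medskip

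Consequently, the limit law of a unit is stationary for the chain in which, at each arrival, the other units are drawn independently from their limit laws.

\subsection{Proof of Theorem~\ref{th:trans} and Corollary~\ref{cor:graph}: transitive structures}\label{ss:trans}

All servers have the same marginal law and the same degree $D\le d$. By~\eqref{eq:flow} and Lemma~\ref{lem:assoc}, $q_{k+1}\ge\lam q_k^d$. It therefore suffices to treat $k=2$. Put $I_u=\mathbf 1\{X_u\ge1\}$. Then
\[
\LL I_u+(1+D)I_u=\mathbf 1\{X_u\ge2\}+\sum_{S\ni u}\lam_Sf_{S,u},\qquad
f_{S,u}=I_u+\frac{1-I_u}{1+\sum_{w\in S\setminus\{u\}}(1-I_w)} .
\]
Each $f_{S,u}$ is increasing. For $v\in S\setminus\{u\}$, even $f_{S,u}-(I_u\vee I_v)/(d(d-1))$ is increasing. Indeed, if $I_u=I_v=0$, then raising either of them increases $f_{S,u}$ by at least $1/(d(d-1))$. Association also gives
\[
\Cov(I_u\vee I_v,I_v)=\lam\,\PP(I_u=I_v=0)\ge\lam\eps^2 .
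\]
No jump changes both $I_u$ and $I_v$, so stationarity yields $\Cov(\LL I_u,I_v)+\Cov(\LL I_v,I_u)=0$. Combining these facts with Lemma~\ref{lem:assoc}, we obtain
\[
\Cov(I_u,I_v)\ge\frac{\kappa_{uv}\lam\eps^2}{(1+D)d(d-1)}\ge\frac{\kappa_{uv}\lam^2\eps^2}{d^3}.
\]
Hence $G_1(S)\ge\lam^d(1+\kappa_{uv}\eps^2/d^3)$ for distinct $u,v\in S$, and~\eqref{eq:flow} proves the theorem.

The graphs in Corollary~\ref{cor:graph}(a) have $\kappa\ge\lam/r$. For the combinatorial model, Lemma~\ref{lem:limit} and~\eqref{eq:flow} give $L_1\to L_1^*$. This proves (a).

For (b), fix $t$. The backward exploration stays within distance $R$ of its starting point with probability tending to one as $R\to\infty$, uniformly in $N$. All but $o(N)$ of the $R$-neighborhoods are isomorphic trees, so the laws of the $X_u^0(t)$ asymptotically agree for almost all $u$. Lemma~\ref{lem:bal} now gives $N^{-1}\sum_u|\PP(X_u\ge k)-q_k|\to0$. Hence $q_{k+1}\ge\lam q_k^d-o(1)$, and (b) follows by induction. \hfill$\square$

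\subsection{Proof of Theorem~\ref{th:gen}: general structures}\label{ss:gen}

\emph{Step 1: the mean.} Fix a real number $K\ge0$, and put
\[
x_u=\frac{D_u-d}{d\log d},\qquad n_u=K(1-x_u),\qquad l=\frac{(\log d)^2}{1+\log d},\qquad C_d=\frac1{l^2}+\frac1{el}\le14 .
\]
We claim that
\begin{equation}\label{eq:mean}
\E X_u\ge n_u-C_d\,d^K\,\PP(X_u=0).
\end{equation}
This is trivial if $x_u\ge1$. Otherwise let $y=d^{1/(1-x_u)}$. Then $y\ge d^{1+x_u}\ge D_u$, $\log y\ge l$ and $y^{n_u}=d^K$. By~\eqref{eq:cut}, $\PP(X_u=k)\le y^k\,\PP(X_u=0)$, so
\[
\E(n_u-X_u)^+\le d^K\,\PP(X_u=0)\sum_{k<n_u}(n_u-k)y^{-(n_u-k)} .
\]
The sum is at most the integral plus the maximum of $t\mapsto te^{-lt}$ on $[0,\infty)$, which is $C_d$. This proves~\eqref{eq:mean}.

The average of the $x_u$ is nonpositive, so $L_1\ge K-C_d\,\eps d^K$. Taking $K=h$ gives $L_1\ge h-C_d$. Taking $K=h-4$ gives $L_1\ge h-5$, a bound that is trivial when $h<4$. This proves (a).\medskip

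\noindent\emph{Step 2: propagation to higher levels.} We follow a geometric mean weighted by degrees, as is done when counting walks in irregular graphs~\cite{AHL}. Fix $k\ge1$, and put
\[
\theta=q_k,\qquad\sigma_S=\lam_SG_{k-1}(S),\qquad r_u=\sum_{S\ni u}\frac{\sigma_S}{|S|},\qquad
\Psi_i=\frac1{\theta N}\sum_S\sigma_S\log G_i(S),
\]
omitting terms of weight zero. By~\eqref{eq:flow}, $\sum_S\sigma_S=\sum_ur_u=\theta N$. Let $a_u=\PP(X_u\ge i+1)$. Ties are broken uniformly and $\sigma_S\le\lam_S$, so~\eqref{eq:cut} gives
\[
a_u\ge\sum_{S\ni u}\frac{\sigma_S}{|S|}\big(G_i(S)-a_u\big).
\]
Solving for $a_u$ and applying Jensen's inequality, we get
\[
r_u\log a_u\ge r_u\log\frac{r_u}{1+r_u}+\sum_{S\ni u}\frac{\sigma_S}{|S|}\log G_i(S).
\]
The function $r\log(r/(1+r))$ is convex. With $b=\log(1+1/\theta)$, Lemma~\ref{lem:assoc} and $|S|\le d$ therefore give
\[
\Psi_{i+1}\ge\frac d{\theta N}\sum_ur_u\log a_u\ge d(\Psi_i-b).
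\]
Jensen's inequality also gives $\Psi_{k-1}\ge\log(\theta/\lam)$ and $q_{i+1}\ge\theta e^{\Psi_i}$. Hence, for $j\ge0$,
\begin{equation}\label{eq:prop}
q_{k+j}\ \ge\ q_k\Big(\frac{q_k}\lam\Big)^{d^j}\Big(1+\frac1{q_k}\Big)^{-(d+\dots+d^j)}\ \ge\ \Big(1+\frac1{q_k}\Big)^{-3d^j}.
\end{equation}
The first inequality with $k=1$ is (b).\medskip

\noindent\emph{Step 3: majorization.} Put $\ell=\log(1/\lam)\ge\eps$. Since $q_n^*\le\exp(-\ell d^{n-1})$,
\begin{equation}\label{eq:Lstar}
L_n^*\le2\exp(-\ell d^{n-1})\qquad\text{whenever }\ell d^{n-1}\ge1 .
\end{equation}
If $h<6$, then $\ell d^{10}\ge8+512\ell$. By~\eqref{eq:prop} and~\eqref{eq:Lstar}, $L_{1+j}\ge\exp(-3d^j(\ell+\log2))\ge L^*_{11+j}$, as required.

If $h\ge6$, put $k_0=\lfloor h\rfloor-5$. Then $\ell d^{k_0+9}\ge8$, so $L^*_{k_0+10+j}\le e^{-7d^j}$. For $k\le k_0$, part (a) gives
\[
L_k\ge k_0-k+1\ge L^*_{k+10}.
\]
In particular $L_{k_0}\ge1$, so there is a first $i\ge0$ with $q_{k_0+i}\ge2^{-i-2}$. For $j\le i$ we have $L_{k_0+j}\ge1/2$. For $j>i$, we apply~\eqref{eq:prop} at level $k_0+i$ and use $\log(1+2^{i+2})\le d^i\log5$, which gives $L_{k_0+j}\ge e^{-5d^j}$. This proves (c). \hfill$\square$

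\subsection{Proof of Theorem~\ref{th:opt} and Corollary~\ref{cor:one}: optimal structures}\label{ss:opt}

We first bound the queue length in a pool in terms of its idle probability.

\begin{lemma}\label{lem:pool}\emph{(Height of a pool).}
Let $d$ be large, $\rho\in[1/2,2]$, and $k\ge1$ an integer. Let $W$ be a nonnegative integer random variable, with $b_i=\PP(W<i)$ and $a_i=1-b_i$. Suppose that for all $i\ge1$,
\[
b_{i+1}\ge\rho(1-\zeta_i)(1-a_i^d),\qquad a_{i+1}\le2a_i^{d-1}+a_i/d,
\]
where $\zeta_i\ge0$ and $\sum_{i<k}\zeta_i\le1/4$. If $b_1(\rho d)^k\ge4\log d$, then $\E(W-k)^+\le10/d$.
\end{lemma}

\noindent\emph{Proof.} Suppose that $b_k<(\log d)/d$. For $i<k$ we have $1-e^{-db_i}\le4b_{i+1}<1/2$, and thus $db_i\le8b_{i+1}$. It follows that $\sum_{i<k}db_i\le16b_k\le1/4$. Since $b_{i+1}\ge\rho db_i(1-\zeta_i-db_i)$, we get $b_k\ge b_1(\rho d)^{k-1}/2\ge(\log d)/d$, a contradiction.

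So $b_k\ge(\log d)/d$. This gives $a_k^{d-1}\le2/d$ and $a_{k+1}\le5/d$, and then $a_{i+1}\le a_i/2$ for all $i>k$. \hfill$\square$\medskip

We may assume that $\delta\le1/10$ is rational, and prove the theorem with $6\delta$ in place of $\delta$. Fix $d$, large in terms of $\delta$ and $j$. Below, $o(\cdot)$ and $O(\cdot)$ refer to $\eps\downarrow0$ with $d,\delta,j$ fixed, and are uniform in the outlet rate $r$.\medskip

\noindent\emph{Step 1: choice of the rates.} Put $k=\lfloor h\rfloor-j$, $\chi=h-k\in[j,j+1)$ and $\mu=\delta/(j+1)$. Choose a rational $\nu$ such that $\eta=\nu\phi$ satisfies
\[
\chi+\delta\le\frac{\eta h}{\log d}\le\chi+2\delta .
\]
Then $\nu\to0$ and $\eps=o(\nu)$. We only use values of $N$ for which all group sizes are integers. Let $r_0=\phi-\mu\eps/\nu$. For $r\in[r_0,2\phi]$ put
\[
\lam_B=1-\frac\eta\mu,\qquad\lam_C=d+\frac\phi d-\frac\gamma d-\frac{d-1}d\,r,
\]
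and choose $\lam_A$ so that the load is $\lam$. Then $\lam_A=1+o(1)$ and $\phi/2\le d-\lam_C\le3\phi$.

The structure is balanced. Indeed, assign an amount $r_0$ of each outlet to $B$, which gives its servers load $\lam$. Assign to each clique an amount $d\lam-\lam_C-r+r_0\in(0,\gamma)$ of its intake. What remains gives the servers of $A$ load $\lam$.

Clique servers have degree $d+\phi/d$, and servers of $B$ have degree $d\lam_B+\nu r/\mu\le d$. The average degree is $d\lam$, so the degree $D_A=d\lam_A+(d-1)\nu\gamma/m_A$ in $A$ satisfies
\[
m_A(D_A-d)=(d-1)\eta-\nu r-d\eps\in[(d-4)\eta,\,d\eta].
\]
Since $k/h\to1$, the number $\log_d(\eps D_A^k)$ lies between $(1-4/d)(\chi+\delta)-\chi-o(1)$ and $(\chi+2\delta)/(1-\mu)-\chi+o(1)$. Therefore
\begin{equation}\label{eq:DA}
d^{\delta/2}\le\eps D_A^k\le d^{1/2}.
\end{equation}

In Steps 2--4 we work with any limit given by Lemma~\ref{lem:limit}. The units are the cliques and the individual pool servers. Let $U$, $V$ and $X$ be the queue lengths of a server in $A$, in $B$ and in a clique, with idle probabilities $\eps_A$, $\eps_B$ and $\eps_C$. Let $\underline X$ and $\bar X$ be the minimum and the average in a clique. We have
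\begin{equation}\label{eq:idle}
m_A\eps_A+\mu\eps_B+d\nu\eps_C=\eps .
\end{equation}
By~\eqref{eq:cut}, successive probabilities grow by at most a factor equal to the degree. With~\eqref{eq:DA} and~\eqref{eq:idle}, this gives
\begin{equation}\label{eq:low}
\PP(U<i)\le4d^{\,i-k-1/2},\qquad\PP(V<i)\le\frac2\mu\,d^{\,i-k-1},\qquad i\le k .
\end{equation}

\noindent\emph{Step 2: cliques are rarely far below level $k$.} Put $y=d+\phi/(2d)$ and $\theta=\log y$. We show that
\begin{equation}\label{eq:lyap}
\E\,y^{k-\underline X}=O(1).
\end{equation}
For a clique state $x$ and $p>0$, define
\[
F(x)=\Big(\sum_ue^{-\theta x_u/p}\Big)^p,\qquad w_u=\frac{e^{-\theta x_u/p}}{\sum_ve^{-\theta x_v/p}},\qquad w=\max_uw_u\in[1/d,1].
\]
An arrival at $u$ multiplies $F$ by a factor that tends to $e^{-\theta w_u}$ as $p\to\infty$, uniformly in the state. For a departure the limit is $e^{\theta w_u}$.

Suppose that $\min_ux_u\le k-C$, with $C$ large. By~\eqref{eq:low}, streams (iii) and (v) bring jobs to a shortest queue at rate at least $\Lambda=\lam_C+r(d-1)/d$, up to an error that vanishes as $C\to\infty$. Likewise, each server with $x_u<k-C/2$ receives intake jobs at rate nearly $\gamma/d$. The other servers have $w_u\le e^{-\theta C/(2p)}$. Take first $p$ and then $C$ large. Up to an arbitrarily small error, $\LL F/F$ is then at most
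\begin{align*}
&\sum_u(e^{\theta w_u}-1)-\Lambda(1-e^{-\theta w})-\frac\gamma d\sum_u(1-e^{-\theta w_u})\\
&\qquad\le\frac{1-e^{-\theta w}}w\Big(e^{\theta w}-\Lambda w-\frac\gamma d\Big).
\end{align*}
Here we bounded each summand by its chord on $[0,w]$ and used $\sum_uw_u=1$.

The last bracket is convex in $w$, and it does not depend on $r$ or $\eps$. It is negative at $w=1$, because $\Lambda+\gamma/d=d+\phi/d>y$. It is negative at $w=1/d$, because $y^{1/d}\le1+2\theta/d<(\Lambda+\gamma)/d$ for large $d$. Hence $\LL F\le-cF$ on $\{\min_ux_u\le k-C\}$, with $c>0$ and $C$ independent of $\eps$. Elsewhere $F$ and $\LL F$ are $O(y^{-k})$. Since $\E\LL F=0$ and $F\ge y^{-\underline X}$, we obtain~\eqref{eq:lyap}. As $y>d$, it follows that
\begin{equation}\label{eq:clique}
\eps_C=o(\eps),\qquad\E(k-X)^+=O(1).
\end{equation}

\noindent\emph{Step 3: the heights of the two pools.} Use the notation of Lemma~\ref{lem:pool} for $W=U$. Summing~\eqref{eq:cut} over the levels below $i$, and then over the other levels, gives
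\[
b_{i+1}\ge\lam_A(1-a_i^d)+\frac{\nu\gamma}{m_A}(1-a_i^{d-1})\,\PP(X\ge i),\qquad a_{i+1}\le2a_i^{d-1}.
\]
Since $1-a^{d-1}\ge\frac{d-1}d(1-a^d)$ on $[0,1]$, we may take $\rho=D_A/d$ and $\zeta_i=2\nu\gamma\,\PP(X<i)$. By~\eqref{eq:clique}, $\sum_{i<k}\zeta_i=o(1)$. If $\eps_B\le\eps$, then~\eqref{eq:idle} and~\eqref{eq:clique} give $\eps_A\ge\eps/2$. So the lemma and~\eqref{eq:DA} show that
\begin{equation}\label{eq:U}
\eps_B\le\eps\quad\Longrightarrow\quad\E(U-k)^+\le10/d .
\end{equation}

For $W=V$ we have $b_{i+1}\ge\lam_B(1-a_i^d)$ and $a_{i+1}\le a_i^d+(\nu r/\mu)a_i$. Put
\[
k_B=\big\lceil h+1+(\chi+2\delta)/\mu\big\rceil .
\]
Then $\eps(d\lam_B)^{k_B}\ge d^{1-o(1)}$, and the lemma gives
\begin{equation}\label{eq:V}
\eps_B\ge\eps/2\quad\Longrightarrow\quad\E(V-k_B)^+\le10/d .
\end{equation}
Note that $k_B\le k+H$ for an integer $H$ that depends on $\delta$ and $j$, but not on $d$.\medskip

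\noindent\emph{Step 4: the cliques keep $B$ busy.} Let $f$ be the probability that an outlet job joins $B$. The throughput of $B$ equals its input, so
\begin{equation}\label{eq:B}
\mu\eps_B=\eta-\nu rf .
\end{equation}
This also holds for finite $N$. We claim that $\eps_B<\eps/2$ when $r=2\phi$.

First, the queues of a clique stay together. Let $g(x)=\sum_u(x_u-\bar x)^2$. Adding or removing a job at $u$ changes $g$ by $\pm2(x_u-\bar x)+1-1/d$. In $\LL g$, the linear terms of the departures sum to $2\sum_{u:x_u=0}(x_u-\bar x)\le0$. Those of streams (iii), (iv) and (v) are at most $-2\lam_C$, $2\gamma$ and $2r$ times $\bar x-\underline x$, respectively. So $\LL g\le3d-d(\bar x-\underline x)$, and
\begin{equation}\label{eq:collapse}
\E(\bar X-\underline X)\le3,\qquad\PP(\bar X-\underline X>100)\le0.03 .
\end{equation}

Second, a clique accepts intake jobs at rate at most $d-\lam_C\le3\phi$. By~\eqref{eq:low} and independence, this rate is at least $\gamma\,\PP(X\le k-2)(1-4d^{-1/2})$. Hence $\PP(X\le k-2)\le6d^{-1/2}$. With probability at least $0.99$, half or more of the clique thus has at least $k-1$ jobs. In that case $\bar X-\underline X\ge(k-1-\underline X)/2$. By~\eqref{eq:collapse}, the total $T=d\bar X$ satisfies
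\[
\PP\big(T\ge d(k-201)\big)\ge0.96 .
\]

Third, $T$ increases at rate at least $\lam_C$ and decreases at rate at most $d$. So $\PP(T=n+1)\ge(1-3\phi/d)\,\PP(T=n)$ for all $n$. Since $\phi=d^{-1/4}$, for large $d$ we get
\[
\PP\big(T\ge d(k+H+101)\big)\ge0.96\,(1-3\phi/d)^{d(H+302)}\ge0.95 .
\]
With~\eqref{eq:collapse}, this gives $\PP(\underline X>k+H)\ge0.92$.

If $\eps_B\ge\eps/2$, then $\PP(V\le k+H)\ge0.99$ by~\eqref{eq:V}, so that $f\ge0.9$. But for $r=2\phi$, equation~\eqref{eq:B} gives $f\le1/2$. This proves the claim.\medskip

\noindent\emph{Step 5: tuning the outlet.} For finite $N$, the idle probability in $B$ is continuous in $r$. Indeed, by Lemma~\ref{lem:bal} it is a uniform limit of finite-time probabilities. At $r=r_0$ it is at least $\eps$, by~\eqref{eq:B}. At $r=2\phi$ it is less than $\eps$ for large $N$, by Step 4. Choose $r=r_N$ for which it equals $\eps$, and pass to a limit along a subsequence. Now both~\eqref{eq:U} and~\eqref{eq:V} apply.

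Multiply~\eqref{eq:cut} at level $i$ by $i+1-k$, and sum over $i$ and over the servers of a clique. An accepted intake or outlet job joins a queue that is no longer than the pool queues in its selection. Therefore
\[
d\,\E(X-k)\le\lam_C\,\E(X+1-k)+\gamma\,\E(U+1-k)^++r\,\E(V+1-k)^+ .
\]
As $d-\lam_C\ge\phi/2$, it follows that $\E(X-k)\le O(1)$. The cliques contain a fraction $d\nu=o(1)$ of the servers. In the limit we thus have
\begin{align*}
L_1&\le k+\mu(k_B-k)+10/d+o(1)\\
&\le h+2\delta+\mu(\chi+2)+10/d+o(1)<h+6\delta,
\end{align*}
and $q_{k+1}\le10/d+\mu+d\nu<2\delta$. By Lemma~\ref{lem:limit}, both bounds hold for some finite $N$. This proves Theorem~\ref{th:opt}.\medskip

\noindent\emph{Step 6: the corollary.} The first limit follows from Theorems~\ref{th:gen}(a) and~\ref{th:opt}. For the second, let $s$ be the fractional part of $h$, and note that
\[
1-2d^{\,i-1-h}\le q_i^*\le\exp(-d^{\,i-1-h}).
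\]
For $i=\lfloor h\rfloor+2$ the upper bound is at most $\max\{s,e^{-\sqrt d}\}$, as is seen by comparing $s$ with $1/e$. Summing over $i$ gives
\[
h+1-s-4d^{-s}\le L_1^*\le h+1+3e^{-\sqrt d}.
\]
By Theorem~\ref{th:gen}(a), the supremum in the corollary is at most $1+c_d+3e^{-\sqrt d}$. Choosing $\lam$ close to one with $s=\delta$ shows that it is at least $1-2\delta-4d^{-\delta}$ for large $d$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:two}: two choices}\label{ss:two}

Fix a large constant $\omega$, and put
\[
\eta=\frac\omega{\log(1/\eps)},\qquad D=2+\eta,\qquad D_A=2-\eta-4\eps,\qquad z=D^{-1/2}.
\]
Let $a=2\sqrt D-D$, $\beta=D-a$ and $\alpha=D_A-a$, so that $2a+\beta=2/z$. Take a pool of $n$ servers and $n/2$ pairs of further servers. Each pair is selected at rate $\beta$. A pool server and a paired server are selected at rate $a/n$, and two pool servers at rate $\alpha/(n-1)$. The load is $\lam$. Sending a fraction $(\lam-\beta/2)/a$ of the mixed selections to the pairs shows that the structure is balanced.

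By Lemma~\ref{lem:limit}, it suffices to prove the strict inequalities in a limit $n\to\infty$. Let $U$ be a pool queue and $(X,Y)$ an independent pair. Define
\[
m=X\wedge Y,\quad M=X\vee Y,\quad T=X+Y,\quad\Delta=M-m,
\]
as well as $\eps_A=\PP(U=0)$, $\eps_B=\PP(X=0)$ and $\tau(x)=\PP(U<x)+\frac12\PP(U=x)$. Then $\eps_A+\eps_B=2\eps$, and $X$ receives mixed jobs at rate $a(1-\tau(X))$. We take $\eps$ small in terms of $\omega$, so that $\eta\le0.01$ and $0.7<z<0.71$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are now absolute.\medskip

\noindent\emph{Step 1: location and lower tails.} Summing~\eqref{eq:flow} over $k$ gives
\[
\E U+\E X\le2+\tfrac12D_A\,\E U+\tfrac12D\,\E X-\tfrac12a\,\E|U-X| .
\]
Hence $\E|U-X|\le4/(a-\eta)\le5$. Let $K$ be an integer median of $U$. By independence, $\E|U-K|\le5$ and $\E|X-K|\le10$. So, a constant distance or more below $K$, the birth rate of $U$ exceeds $1.9$. With $s=0.6$ this gives
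\begin{equation}\label{eq:tau}
\tau(x)\le\PP(U\le x)\lesssim s^{(K-x)^+}.
\end{equation}

Let $w=3/4$. Then $\LL w^T\le(1-w)w^T(2/w-2/z+2a\tau(M))$, and $w^M\tau(M)\lesssim w^K$. It follows that $\E w^{T-2K}\lesssim\E w^{m-K}$. For $X\ne Y$ we have $\LL s^m\le(1-s)s^m(1/s-D+a\tau(m))$, while $\LL s^m\lesssim s^m$ everywhere. Hence
\[
\E s^{m-K}\lesssim1+\E[s^{m-K};X=Y].
\]
Since $w^2<s<w$, for every $\xi>0$ the last expectation is at most
\[
C_\xi+\xi\,\E w^{T-2K}\le C_\xi+O(\xi)\,(1+\E s^{m-K}).
\]
Taking $\xi$ small, we obtain
\begin{equation}\label{eq:min}
\E s^{m-K}\lesssim1 .
\end{equation}
The birth rate of $U$ at $x\le K$ is thus $D_A(1-O(s^{K-x}))$, which gives $\eps_A\lesssim D_A^{-K}$. Moreover, $\eps\lesssim s^K$ and $1/2\le\PP(U\le K)\le2^{K+1}\eps_A$. Hence $K\asymp\log(1/\eps)$ and $\eta K\asymp\omega$.\medskip

\noindent\emph{Step 2: the total in a pair.} Put $p_t=z^t\,\PP(T=t)$. Since $2a+\beta=2/z$, balancing the crossings of $T$ and summing gives
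\[
p_t=\frac{az}2\,\E\big[z^T(\tau(X)+\tau(Y));T\ge t\big]-\frac12\,\E\big[z^T;m=0,\,T>t\big].
\]
By~\eqref{eq:tau} and~\eqref{eq:min}, $\E[z^T\tau(M)]\lesssim z^K\,\E z^m\lesssim D^{-K}$. So $p_t\lesssim D^{-K}$ for all $t$, and $\E z^T\lesssim KD^{-K}$.

The throughput of $X$ is $\sqrt D-a\,\E\tau(X)\le1$, so $\E\tau(X)\ge0.4$. Markov's inequality gives $\E[\tau(X);|T-2K|\le100]\ge0.2$. For $K\le t\le3K/2$, the first term of $p_t$ is therefore $\gtrsim D^{-K}$. The second term is $O((zs)^K)$, which is negligible. Thus
\begin{equation}\label{eq:pt}
p_t\asymp D^{-K},\qquad K\le t\le3K/2 .
\end{equation}

Next, a direct computation gives
\[
\LL(z^T\Delta^2)\le z^T\big(-2\beta z\Delta+2+2/z+2a\tau(M)\Delta^2\big).
\]
Here the departures that are suppressed at an empty queue only reduce the left side. By~\eqref{eq:tau}, $z^{T-2K}\tau(M)\Delta^2\lesssim1+s^{m-K}$. Taking expectations and using~\eqref{eq:min}, we get
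\begin{equation}\label{eq:Delta}
\E[z^T\Delta]\lesssim KD^{-K}.
\end{equation}

\noindent\emph{Step 3: a single paired server.} Since $\PP(m=i)+\PP(M=i)=2\,\PP(X=i)$, equation~\eqref{eq:cut} reads
\begin{equation}\label{eq:X}
\PP(X=i+1)=(D-a\tau(i))\,\PP(X=i)-\tfrac12\beta\,\PP(M=i).
\end{equation}
Multiplying by $D^{-i}$ and summing over $i\ge k$ gives
\[
D^{1-k}\,\PP(X=k)=\tfrac12\beta\,\E[z^{T+\Delta};M\ge k]+a\,\E[z^{2X}\tau(X);X\ge k].
\]
The right side is nonincreasing in $k$. It is $O(KD^{-K})$, by Step 2,~\eqref{eq:tau} and~\eqref{eq:min}. Now let $k=\lfloor K/2\rfloor$. By~\eqref{eq:pt} and~\eqref{eq:Delta}, for a large constant $R$,
\[
\E[z^{T+\Delta};M\ge k]\ge z^R\Big(\sum_{K\le t\le3K/2}p_t-\frac{\E[z^T\Delta]}R\Big)\gtrsim KD^{-K}.
\]
Consequently $\eps_B\asymp KD^{-K}$ and $\PP(X=k)\asymp D^k\eps_B$.\medskip

\noindent\emph{Step 4: conclusion.} We have $\eps_A/\eps_B\lesssim e^{O(\omega)}/K$. So $\eps_A\le\eps_B/2$ for small $\eps$, and $\eps_B\asymp\eps$. Thus, for some absolute $c>0$,
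\[
1-q_{k+1}\ge\tfrac12\PP(X=k)\gtrsim\eps\,2^ke^{c\omega},
\qquad\text{whereas}\qquad1-q^*_{k+1+j}\le\eps\,2^{k+1+j}.
\]
For large $\omega$ this gives $q_{k+1}<q^*_{k+1+j}$. Finally,~\eqref{eq:X} at $i=0$ and its analogue for $U$ give
\begin{align*}
2(q_1-q_2)&=D\eps_B+D_A\eps_A-\tfrac12\beta p_0-O(\eps^2)\\
&=4\eps+\eta(\eps_B-\eps_A)-O(D^{-K}).
\end{align*}
Since $\eta(\eps_B-\eps_A)\gtrsim\omega D^{-K}$, for large $\omega$ we get $q_1-q_2>2\eps>\lam-\lam^3$. Hence $q_2<q_2^*$. \hfill$\square$

\section{Conclusion and outlook}\label{sec:concl}

The many-server supermarket model is the best case among transitive structures, and it is within a bounded number of jobs of the best case among all structures. It is not optimal, however. For large selections the optimal heavy-traffic mean queue length is $\log_d(1/(1-\lam))+o(1)$, and the supermarket model exceeds this by up to one job per server. Our examples need very high loads and very many servers. They mark the limits of a general comparison theorem and are not meant as practical designs.

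Several questions remain open. For $d=2$ we have lowered the probability of waiting, but we do not know whether the mean queue length can be brought below $L_1^*$. Corollary~\ref{cor:one} shows that the shift in Theorem~\ref{th:gen}(c) cannot be removed, and it would be interesting to know whether a shift of one suffices. Finally, both constructions use slightly unequal degrees. We do not know whether equal degrees alone imply that $q_k\ge q_k^*$ for all $k$.

\begin{thebibliography}{99}
\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18:53--57, 2002.
\bibitem{BL} G.~Brightwell and M.~Luczak. The supermarket model with arrival rate tending to one. arXiv:1201.5523, 2012.
\bibitem{BMW} A.~Budhiraja, D.~Mukherjee and R.~Wu. Supermarket model on graphs. arXiv:1712.07607, 2017.
\bibitem{CBL} E.~Cardinaels, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Job allocation in large-scale service systems with affinity relations. arXiv:1812.10703, 2018.
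\bibitem{CBL2} E.~Cardinaels, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Power-of-two sampling in redundancy systems: the impact of assignment constraints. arXiv:2111.05777, 2021.
\bibitem{FM} R.~D.~Foley and D.~R.~McDonald. Join the shortest queue: stability and exact asymptotics. \emph{Ann. Appl. Probab.}, 11:569--607, 2001.
\bibitem{G} N.~Gast. The power of two choices on graphs: the pair-approximation is accurate. \emph{SIGMETRICS Perform. Eval. Rev.}, 43(2):69--71, 2015.
\bibitem{GF} D.~Goldsztajn and A.~Ferragut. Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. arXiv:2505.08974, 2025.
\bibitem{GM} C.~Graham and S.~M\'el\'eard. Chaos hypothesis for a system interacting through shared resources. \emph{Probab. Theory Related Fields}, 100:157--173, 1994.
\bibitem{H} T.~E.~Harris. A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.}, 5:451--454, 1977.
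\bibitem{LM} M.~J.~Luczak and C.~McDiarmid. Asymptotic distributions and chaos for the supermarket model. \emph{Electron. J. Probab.}, 12:75--99, 2007.
\bibitem{M} M.~Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.}, 12:1094--1104, 2001.
\bibitem{MV} M.~Mitzenmacher and B.~V\"ocking. The asymptotics of selecting the shortest of two, improved. Technical Report TR-08-99, Harvard University, 1999.
\bibitem{MBL} D.~Mukherjee, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Asymptotically optimal load balancing topologies. arXiv:1707.05866, 2017.
\bibitem{RM} D.~Rutten and D.~Mukherjee. Mean-field analysis for load balancing on spatial graphs. arXiv:2301.03493, 2023.
\bibitem{T} S.~R.~E.~Turner. The effect of increasing routing choice on resource pooling. \emph{Probab. Engrg. Inform. Sci.}, 12:109--124, 1998.
\bibitem{VDK} N.~D.~Vvedenskaya, R.~L.~Dobrushin and F.~I.~Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Probl. Inf. Transm.}, 32:15--27, 1996.
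\end{thebibliography}

\end{document}
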